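\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Le}{Lemma}[section]
\newtheorem{St}[Le]{Statement}
\newtheorem{Th}[Le]{Theorem}
\newtheorem{Cor}[Le]{Corollary}
\newtheorem{Prop}[Le]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Le]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}

\title{Sharp crossing estimates in the Chacon--Ornstein ergodic theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number $N$ of downcrossings of a segment $[a,b]$ by ratios of ergodic sums of a positive contraction of $L^1$. Bishop's inequality bounds the mean of $N$ in this generality, whereas Ivanov's bound $(a/b)^k$ for the probability of $k$ downcrossings concerns point transformations. We prove that for non-negative functions $N$ is dominated by a geometric law in the increasing convex order, and we give a version for signed functions. We then find the exact supremum of the probability of $k$ downcrossings. It exceeds Ivanov's bound, already for finite Markov chains, but is less than $e\,(a/b)^k$. The factor $e$ is optimal.
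\end{abstract}

\tableofcontents

\section{The problem, its history, and the results}

\subsection{Formulation and history of the problem}

We estimate how many times the ergodic averages of a positive operator can cross a given segment. Let us fix the notation. Throughout, $(X,\mu)$ is a $\sigma$-finite measure space, all integrals are taken over $X$ with respect to $\mu$, and $t_+=\max(t,0)$. The linear operator $T$ is a \emph{positive contraction} of $L^1(\mu)$: if $h\ge0$, then $Th\ge 0$ and $\int Th\le\int h$. We put
$$
S_nh=h+Th+\dots+T^{n-1}h,\qquad S_0h=0 .
$$
Fix real functions $f,g\in L^1(\mu)$ with $g\ge0$ and $\int g=1$. The symbols $\Prob$ and $\E$ refer to the probability measure $g\,d\mu$. By the Chacon--Ornstein theorem~\cite{CO}, the ratios
$$
R_n=\frac{S_nf}{S_ng},\qquad n\ge1,
$$
converge $\Prob$-almost surely. If $\mu(X)=1$, $T1=1$, and $g=1$, they are the usual ergodic averages.

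The convergence may be arbitrarily slow, but the number of oscillations obeys universal bounds. For $a<b$, the \emph{number of downcrossings} $N$ is the supremum of those $k$ for which there are indices
$$
u_1<v_1<\dots<u_k<v_k\qquad\text{with}\qquad R_{u_i}\ge b,\quad R_{v_i}\le a .
$$
The number of upcrossings differs from $N$ by at most one.

For martingales there are two classical estimates. Doob's inequality bounds the mean number of crossings. Dubins' inequality~\cite{Du} says that a non-negative martingale makes $k$ upcrossings with probability at most $(a/b)^k$.

The ergodic counterpart of the first estimate is due to Bishop~\cite{Bi1,Bi2}. It holds for every positive contraction, and for downcrossings it reads
\begin{equation}\label{bishop}
(b-a)\,\E N\le\int(bg-f)_+ .
\end{equation}
Hence $\Prob(N\ge k)=O(1/k)$. See~\cite{CF} for an application to Chacon--Ornstein averages and~\cite{Sh} for a recent account of the method.

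The counterpart of the second estimate was found thirty years later by Ivanov~\cite{Iv1,Iv2}; see also~\cite{CE,Ka}. If $Th=h\circ\tau$ for a measure preserving map $\tau$ of a probability space, $g=1$, $f\ge0$, and $0<a<b$, then
\begin{equation}\label{ivanov}
\Prob(N\ge k)\le (a/b)^k .
\end{equation}
Exponential bounds were also obtained by Kalikow and Weiss~\cite{KW} for actions of $\mathbb Z^d$, by Hochman~\cite{Ho} for the theorems of Kingman and Shannon--McMillan--Breiman, and by Moriakov~\cite{Mo} for groups of polynomial growth.

All these exponential bounds are proved by geometric or covering arguments along an orbit, and an operator has no orbits. The sums of a Markov operator are conditional expectations of Birkhoff sums on the path space, but a conditional expectation can create crossings. When $T$ also contracts $L^\infty$ and $f\in L^p$, $p>1$, some higher moments of $N$ can be extracted from variational inequalities~\cite{JKRW,LX}. That approach covers neither $f\in L^1$ nor general contractions of $L^1$.

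This leaves a natural question. Does Ivanov's inequality, or at least some exponential bound, hold in the generality of Bishop's theorem? We have seen it neither answered nor recorded as a formal conjecture. We show that the exponential bound holds, that~\eqref{ivanov} does not, and what exactly replaces it.

\subsection{Summary of the results}

The main estimate is valid for functions of any sign. It contains two free parameters $L<a$ and $U>b$, and the rate of decay is the cross-ratio
$$
\kappa=\frac{(a-L)(U-b)}{(b-L)(U-a)}\in(0,1).
$$

\begin{Th}\label{TA}
Put $A=a-L$ and $B=U-a$. For every positive contraction $T$ and every integer $k\ge0$,
\begin{multline}\label{main}
(b-a)(U-L)\,\E(N-k)_+\le
\kappa^k\min\Big\{A\int(Ug-f),\;B\int(f-Lg)\Big\}\\
+B\int(Lg-f)_++A\int(f-Ug)_+ .
\end{multline}
\end{Th}

Taking $k=0$ and letting $U\to\infty$, $L\to a$, we recover~\eqref{bishop}. To state the results for $f\ge0$, we assume that $0<a<b$ and write
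\begin{equation}\label{qr}
q=\frac ab,\qquad r=\frac{q}{1-q}=\frac a{b-a},\qquad m=\lceil r\rceil .
\end{equation}

\begin{Cor}\label{CA}
If $f\ge0$, then for every integer $k\ge0$,
\begin{equation}\label{pos}
(b-a)\,\E(N-k)_+\le q^k\min\Big\{a,\int f\Big\}.
\end{equation}
In particular, $\E\Phi(N)\le(1-q)\sum_{j\ge0}\Phi(j)q^j$ for every non-decreasing convex function $\Phi$ on the non-negative integers.
\end{Cor}

Thus, every consequence of~\eqref{ivanov} that is expressed by a non-decreasing convex function of $N$ is true for all positive contractions, with the same constant. For tail probabilities the constant changes. For integers $k\ge1$ we define
\begin{equation}\label{theta}
\theta_k=
\begin{cases}
1,&k\le r;\\[2pt]
\dfrac rm\,q^{\,k-m},&k\ge m.
\end{cases}
\end{equation}

\begin{Th}\label{TB}
The supremum of $\Prob(N\ge k)$ over all positive contractions, all $g$ as above, and all $f\ge0$ equals $\theta_k$. It stays the same if we admit only $g=1$ and transition operators of finite stationary Markov chains. Moreover,
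$$
(a/b)^k<\theta_k<e\,(a/b)^k,
$$
and $e$ cannot be replaced by a smaller absolute constant.
\end{Th}

So~\eqref{ivanov} fails for Markov operators, whatever $a$, $b$, and $k$ are.

The upper estimates rest on Bishop's idea of maximizing an alternating sum of ergodic sums over all choices of times. It is close to Garsia's proof of Hopf's maximal theorem~\cite{Ga}. We give the terms of this sum unequal weights, taken from the corresponding extremal problem for martingales, as in the pathwise approach to martingale inequalities~\cite{BN}. The new ingredients are Lemma~\ref{Llong}, which controls the maximizer of the weighted sum, and the construction of Section~\ref{s4}. The proofs do not use any of the results cited above.

\section{The general scheme}\label{s2}

In this section we reduce estimates of $\E\Phi(N)$ to pointwise inequalities. Section~\ref{s21} contains the statement of the reduction. In Section~\ref{s22} we prove two lemmas, one about the operator and one about finite sequences of numbers, and then combine them.

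\subsection{Ladders}\label{s21}

We put
$$
\varphi_i=
\begin{cases}
ag-f,& i\text{ odd};\\
f-bg,& i\text{ even}.
\end{cases}
$$
On the set $\{g>0\}$, the inequality $S_n\varphi_i\ge0$ means that $R_n\le a$ if $i$ is odd, and that $R_n\ge b$ if $i$ is even.

\begin{Def}\label{Dlad}
A sequence $\ell_0,\ell_1,\dots$ of integrable functions is a \emph{ladder} if
$$
\ell_i=\ell_{i-1}-c_i\varphi_i,\qquad i\ge1,
$$
where the \emph{weights} $c_i$ are positive numbers whose ratios $\rho_i=c_{i+2}/c_i$ satisfy
\begin{equation}\label{rho}
\rho_1\ge\rho_2\ge\rho_3\ge\dots\ge1 .
\end{equation}
\end{Def}

\begin{St}\label{Smaj}
Let $\Phi$ be a non-negative non-decreasing function on the non-negative integers, and let $\Phi(\infty)=\sup\Phi$. Suppose that a ladder $(\ell_i)$ and a function $h\in L^1(\mu)$ satisfy
\begin{equation}\label{maj}
\ell_i+h\ge\Phi\big(\lfloor i/2\rfloor\big)\,g\qquad\text{for all } i\ge0 .
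\end{equation}
Then
$$
\E\Phi(N)\le\int h+\min\Big\{\int\ell_0,\int\ell_1\Big\}.
$$
\end{St}

\subsection{Maximizing strings}\label{s22}

Fix an integer $n\ge1$. A \emph{string} of length $s\ge0$ is a sequence of integers $\sigma=(n_1,\dots,n_s)$ with $n\ge n_1>\dots>n_s\ge1$. The empty string is allowed. Note that the times in a string decrease.

\paragraph{Two lemmas.}
The first lemma is the only step of the upper estimate that involves the contraction property.

\begin{Le}\label{Lpot}
Let $\psi_1,\dots,\psi_n\in L^1(\mu)$. For a string $\sigma=(n_1,\dots,n_s)$, put $W_\sigma=\sum_{i=1}^sS_{n_i}\psi_i$. Let $s(x)$ be the greatest length of a string that maximizes $W_\sigma(x)$. Then
$$
\int\sum_{i=1}^{s(x)}\psi_i(x)\,d\mu(x)\ge0 .
$$
\end{Le}

\begin{proof}
There are finitely many strings. Hence $s(x)$ is measurable and $\Lambda=\max_\sigma W_\sigma$ is integrable. The empty string shows that $\Lambda\ge0$.

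Given $\sigma$ of length $s$, subtract one from each entry and delete the last entry if it becomes zero. We obtain a string $\sigma^-$. Since $S_t\psi=\psi+TS_{t-1}\psi$ and $T$ is positive,
$$
W_\sigma=\sum_{i=1}^s\psi_i+TW_{\sigma^-}\le\sum_{i=1}^s\psi_i+T\Lambda
$$
almost everywhere. At each point we apply this to a longest maximizing string and get $\Lambda\le\sum_{i\le s(x)}\psi_i+T\Lambda$. It remains to integrate and use the inequality $\int T\Lambda\le\int\Lambda$.
\end{proof}

We must now compare $s(x)$ with the number of crossings. With equal weights, one simply inserts a crossing into a string, and its value does not decrease. With unequal weights, an insertion changes the weights of all subsequent terms, and some of those terms may be negative. Condition~\eqref{rho} takes care of this.

\begin{Le}\label{Llong}
Let $\xi_1,\xi_2,\dots$ be real functions on $\{1,\dots,n\}$ such that $\xi_{i+2}=\xi_i$ and $\xi_1+\xi_2<0$. Let the positive numbers $c_i$ satisfy~\eqref{rho}, and put
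$$
W(n_1,\dots,n_s)=\sum_{i=1}^sc_i\,\xi_i(n_i).
$$
If there is a string $(p_1,\dots,p_M)$ with $\xi_i(p_i)\ge0$ for all $i\le M$, then $W$ attains its maximum at a string of length at least $M$.
\end{Le}

\begin{proof}
Let $\sigma=(n_1,\dots,n_s)$ be a longest maximizing string, and suppose that $s<M$. Put $n_0=n+1$. Let $i$ be the largest index in $\{0,\dots,s\}$ such that $p_{i+1}<n_i$. It exists, because $p_1<n_0$. By this choice,
\begin{equation}\label{ahead}
p_{j+1}\ge n_j\qquad\text{for } i<j\le s .
\end{equation}
Write $x_j=\xi_j(n_j)$ and
$$
Z_l=\sum_{j=l+1}^s c_{j+2}\,x_j\quad(i\le l\le s),\qquad Z=\max_{i\le l\le s} Z_l .
$$
Since $Z_s=0$, we have $Z\ge0$. We claim that
\begin{equation}\label{abel}
\sum_{j=i+1}^sc_jx_j\le Z .
\end{equation}
This is clear if $i=s$. If $i<s$, we use the identity $c_jx_j=(Z_{j-1}-Z_j)/\rho_j$ and sum by parts:
$$
\sum_{j=i+1}^sc_jx_j=\frac{Z_i}{\rho_{i+1}}+\sum_{j=i+1}^{s-1}\Big(\frac1{\rho_{j+1}}-\frac1{\rho_j}\Big)Z_j .
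$$
By~\eqref{rho}, the coefficients on the right are non-negative, and their sum $1/\rho_s$ is at most one. This proves~\eqref{abel}.

Choose $l$ with $Z_l=Z$. If $l=s$, we put
$$
\tilde\sigma=(n_1,\dots,n_i,\;p_{i+1},\dots,p_{s+1}).
$$
This is a string of length $s+1$.

If $l<s$, then $Z_l\ge Z_{l+1}$, that is, $\xi_{l+1}(n_{l+1})\ge0$. We also have $l+2\le M$, and so $\xi_{l+2}(p_{l+2})\ge0$. The functions $\xi_{l+1}$ and $\xi_{l+2}$ cannot be non-negative at the same point. Hence $p_{l+2}\ne n_{l+1}$, and~\eqref{ahead} gives $p_{l+2}>n_{l+1}$. Therefore
$$
\tilde\sigma=(n_1,\dots,n_i,\;p_{i+1},\dots,p_{l+2},\;n_{l+1},\dots,n_s)
$$
is a string of length $s+2$.

In both cases, each inserted entry $p_j$ occupies position $j$ and contributes a non-negative term. Each entry $n_j$ with $j>l$ occupies position $j+2$, and these entries together contribute $Z_l=Z$. By~\eqref{abel},
$$
W(\tilde\sigma)\ge\sum_{j=1}^ic_jx_j+Z\ge W(\sigma).
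$$
So $\tilde\sigma$ is a maximizing string longer than $\sigma$, a contradiction.
\end{proof}

\paragraph{Proof of Statement~\ref{Smaj}.}
Let $N_n$ be the number of downcrossings made by $R_1,\dots,R_n$. Fix a point $x$ with $g(x)>0$ and put $\xi_i(t)=S_t\varphi_i(x)$. Then
$$
\xi_1(t)+\xi_2(t)=-(b-a)S_tg(x)<0 .
$$
The times of the downcrossings, listed in decreasing order, form a string $(p_1,\dots,p_M)$ with $M=2N_n(x)$ and $\xi_i(p_i)\ge0$.

Apply Lemma~\ref{Lpot} with $\psi_i=c_i\varphi_i$. The sum $\sum_{i\le s}\psi_i$ equals $\ell_0-\ell_s$, and so $\int\ell_{s(x)}(x)\,d\mu(x)\le\int\ell_0$. By Lemma~\ref{Llong}, $s(x)\ge2N_n(x)$ on $\{g>0\}$. Together with~\eqref{maj}, this gives
$$
\E\Phi(N_n)\le\int\Phi\big(\lfloor s(x)/2\rfloor\big)g(x)\,d\mu(x)\le\int h+\int\ell_0 .
$$

Next, apply both lemmas with $c_{i+1}$ and $\varphi_{i+1}$ in place of $c_i$ and $\varphi_i$, and with the string $(p_2,\dots,p_M)$. Condition~\eqref{rho} survives this shift. Now $\sum_{i\le s}\psi_i=\ell_1-\ell_{s+1}$, and $s(x)+1\ge2N_n(x)$ on $\{g>0\}$. We obtain the same estimate with $\ell_1$ in place of $\ell_0$. Finally, we let $n\to\infty$ and use monotone convergence. \qed

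\section{Upper estimates}\label{s3}

In Section~\ref{s31} we build a ladder for $\Phi(j)=(j-k)_+$ and prove Theorem~\ref{TA}. In Section~\ref{s32} we pass to non-negative functions and to tail probabilities. The examples in Section~\ref{s33} include bounded ratios, for which we also check that the estimate is sharp.

\subsection{The ladder for $(N-k)_+$}\label{s31}

This paragraph only explains where the formulas come from. Read from large times to small ones, a downcrossing is a passage from $a$ to $b$. Consider the martingale that jumps from $a$ to $b$ or $L$, jumps from $b$ to $a$ or $U$, and stops at $L$ and $U$. It survives a full round with probability $\kappa$. We want~\eqref{maj} to lose nothing on this martingale. So during the first $k$ rounds the odd terms of the ladder should vanish where $f=Lg$, and the even terms where $f=Ug$. After that, every round should add the same amount.

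Accordingly, we put $D=(b-a)(U-L)$ and define, for $j\ge0$,
\begin{equation}\label{ladder}
\begin{aligned}
\ell_{2j}&=\kappa^{(k-j)_+}A\,(Ug-f)+(j-k)_+Dg,\\
\ell_{2j+1}&=\kappa^{(k-j)_+}B\,(f-Lg)+(j-k)_+Dg .
\end{aligned}
\end{equation}
Let us find the weights. With $\beta=(a-L)/(b-L)$, we have $\kappa<\beta<1$ and
\begin{align*}
B(f-Lg)-A(Ug-f)&=(U-L)(f-ag),\\
A(Ug-f)-\kappa B(f-Lg)&=\beta\,(U-L)(bg-f).
\end{align*}
Indeed, in each line both sides vanish for $f=ag$ or $f=bg$, respectively, and have the same coefficient of $f$. For the second line we use that $\kappa B=\beta(U-b)$ and $A=\beta(b-L)$.

The first identity gives $\ell_{2j+1}-\ell_{2j}$ for all $j$. The second gives $\ell_{2j+2}-\ell_{2j+1}$ for $j<k$. For $j\ge k$, the latter difference equals
$$
Dg-(U-L)(f-ag)=(U-L)(bg-f).
$$
Thus $\ell_i=\ell_{i-1}-c_i\varphi_i$, where
$$
\frac{c_{2j+1}}{U-L}=\kappa^{(k-j)_+},\qquad
\frac{c_{2j+2}}{U-L}=
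\begin{cases}
\beta\,\kappa^{k-j-1},&j<k;\\
1,&j\ge k.
\end{cases}
$$
The ratios of the weights are
$$
\rho_i=
\begin{cases}
1/\kappa,&i<2k;\\
1/\beta,&i=2k;\\
1,&i>2k,
\end{cases}
$$
and they satisfy~\eqref{rho}. Finally, put
$$
h=B(Lg-f)_++A(f-Ug)_+ .
$$
Since $0<\kappa^{(k-j)_+}\le1$, the first term in either line of~\eqref{ladder} is at least $-h$. We have proved the following.

\begin{Prop}\label{Plad}
The functions~\eqref{ladder} form a ladder. Together with $h$, they satisfy~\eqref{maj} for $\Phi(j)=D\,(j-k)_+$.
\end{Prop}

Since $\ell_0=\kappa^kA(Ug-f)$ and $\ell_1=\kappa^kB(f-Lg)$, Theorem~\ref{TA} follows from this proposition and Statement~\ref{Smaj}.

\subsection{Non-negative functions}\label{s32}

\paragraph{Proof of Corollary~\ref{CA}.}
Take $L=0$ in~\eqref{main}, divide by $U$, and let $U\to\infty$. Then $\kappa\to q$, the last two terms disappear, and we get~\eqref{pos}. In particular,
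\begin{equation}\label{stop}
\E(N-k)_+\le rq^k=(1-q)\sum_{j\ge0}(j-k)_+\,q^j .
\end{equation}
A non-decreasing convex function on the non-negative integers has the form $\Phi(j)=\Phi(0)+\sum_{k\ge0}w_k(j-k)_+$ with $w_k\ge0$. Summing~\eqref{stop} with these coefficients, we obtain the second assertion. \qed

\medskip
The step from such inequalities to tail bounds, with a loss of at most $e$, is well known; see~\cite{Pi}. We need its exact form for integer variables.

\begin{Le}\label{Ltail}
Let $0<q<1$, and let $r$, $m$, $\theta_k$ be expressed through $q$ by~\eqref{qr} and~\eqref{theta}. Suppose that $C\ge1$ and that $\E(N-j)_+\le Crq^j$ for all integers $j\ge0$. Then $\Prob(N\ge k)\le C\theta_k$ for all $k\ge1$. Moreover, $q^k<\theta_k<eq^k$.
\end{Le}

\begin{proof}
For $k\le r$, the probability estimate is trivial, and $1<q^{-k}\le(1+1/r)^r<e$. For $k\ge m$, Markov's inequality gives
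$$
\Prob(N\ge k)\le\frac1m\,\E\big(N-(k-m)\big)_+\le C\theta_k .
$$
In this range,
$$
\frac{\theta_k}{q^k}=\frac rm\Big(1+\frac1r\Big)^m .
$$
The right-hand side is at least $1+r/m$ by Bernoulli's inequality. For fixed $m$, it increases in $r\in(m-1,m]$, because its logarithmic derivative is $(r+1-m)/(r^2+r)$. So it is at most $(1+1/m)^m<e$.
\end{proof}

This lemma and~\eqref{stop} prove the upper estimate in Theorem~\ref{TB} and the two-sided bound on $\theta_k$. When $r$ runs to infinity through the integers and $k\ge r$, the ratio $\theta_k/q^k$ tends to $e$. It remains to show that the value $\theta_k$ can be approached, which we do in Section~\ref{s4}.

\subsection{Examples}\label{s33}

\paragraph{Example 1. Exponential moments.}
Let $f\ge0$. Corollary~\ref{CA} with $\Phi(j)=t^j$ gives
$$
\E\,t^N\le\frac{b-a}{b-at},\qquad 1\le t<\frac ba .
$$
By Theorem~\ref{TB}, no universal bound exists for $t>b/a$.

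\paragraph{Example 2. Bounded ratios.}
Let $Lg\le f\le Ug$. The last two terms in~\eqref{main} vanish. The minimum in~\eqref{main} is at most $AB$: its first entry is at most $AB$ if $\int f\ge a$, and its second entry is at most $AB$ otherwise. Since $1-\kappa=D/\big((b-L)(U-a)\big)$, we obtain
\begin{equation}\label{bdd}
\E(N-k)_+\le\frac{\beta\,\kappa^k}{1-\kappa}.
\end{equation}
Lemma~\ref{Ltail}, applied with $\kappa$ in place of $q$ and with $C=\beta/\kappa$, gives
$$
\Prob(N\ge k)<e\,\beta\,\kappa^{k-1},\qquad k\ge1 .
$$

\paragraph{Example 3. Averages that imitate a martingale.}
Estimate~\eqref{bdd} is sharp. To see this, we use a device of Neveu~\cite{Ne}. Take $L<a'<a$ and $b<b'<U$. Let $M_0=a',M_1,\dots,M_s$ be the martingale described in Section~\ref{s31}, with $a'$ and $b'$ in place of $a$ and $b$. Let $X$ be the finite probability space of its trajectories, and let $E_i$ be the conditional expectation given $M_0,\dots,M_i$. For numbers $1=\lambda_0>\lambda_1>\dots>\lambda_s>\lambda_{s+1}=0$, put
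$$
T=\sum_{i=0}^s(\lambda_i-\lambda_{i+1})E_i,\qquad f=M_s,\qquad g=1 .
$$
Then $T(M_i-M_{i-1})=\lambda_i(M_i-M_{i-1})$, and so
$$
R_n=M_0+\sum_{i=1}^s\alpha_n(\lambda_i)(M_i-M_{i-1}),\qquad
\alpha_n(\lambda)=\frac{1+\lambda+\dots+\lambda^{n-1}}{n}.
$$
Put $n_s=1$ and choose $\lambda_s,n_{s-1},\lambda_{s-1},\dots,\lambda_1,n_0$ in this order, so that $\alpha_{n_i}(\lambda_i)$ is close to $1$ and $\alpha_{n_{i-1}}(\lambda_i)$ is close to $0$. Then $n_0>\dots>n_s$, and $R_{n_i}$ is uniformly as close to $M_i$ as we wish. Hence every passage of the martingale from $a'$ to $b'$ produces a downcrossing of $[a,b]$. As $s\to\infty$, $a'\to a$, and $b'\to b$, the probability of at least $j\ge1$ passages tends to $\beta\kappa^{j-1}$. The sum of these limits over $j>k$ is the right-hand side of~\eqref{bdd}.

\section{Optimizers}\label{s4}

The operators of Example~3 only reproduce the behavior of martingales, and so they do not reach $\theta_k$. In Section~\ref{s41} we associate a Markov chain with every partition of a segment. This turns the lower estimate into a covering problem, which we solve in Section~\ref{s42}. Throughout, $0<a<b$, and we use the notation~\eqref{qr}.

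\subsection{The Markov chain of a partition}\label{s41}

\begin{Def}\label{Dsh}
The \emph{shadow} of a segment $[y,y+d]$ is the open interval $(y-rd,y)$. Given a finite partition of $[0,1]$ into segments, let $\nu(x)$ be the number of these segments whose shadows contain $x$. We denote by $\gamma_k$ the supremum, over all finite partitions, of the Lebesgue measure of the set $\{x\in[0,1]:\nu(x)\ge k\}$.
\end{Def}

The chain will run along the segment from left to right, with $f$ concentrated at the right ends of the parts. The point is that the expected value of the next peak of $f$ decreases as the chain approaches it. A point transformation cannot do this. For a Markov chain it costs only a set of small measure, on which the peak is very high.

\begin{Prop}\label{Pchain}
For all $k\ge1$ and $\delta>0$, there are a finite Markov chain with a stationary distribution $\mu$ and a function $f\ge0$ such that, for the transition operator $T$ and $g=1$,
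$$
\mu(N\ge k)\ge\gamma_k-\delta .
$$
\end{Prop}

\begin{proof}
Fix a partition $0=y_0<y_1<\dots<y_J=1$. Let $K$ be a large integer, $\eps=K^{-2}$, and $t_j=\lfloor Ky_j\rfloor$. We divide the cycle $\mathbb Z/K\mathbb Z$ into the blocks $\{t_j,\dots,t_{j+1}-1\}$. For $t$ in such a block, let $u(t)=t_{j+1}-1-t$ be its distance to the last site of the block.

The states are the pairs $(t,\eta)$ with $\eta\in\{0,1\}$. From $(t,\eta)$ the chain moves to $(t+1,\eta')$, where $\eta'$ is chosen as follows:
\begin{enumerate}
\item[1)] if $u(t)=0$, then $\eta'=0$;
\item[2)] if $u(t)>0$ and $\eta=1$, then $\eta'=1$;
\item[3)] if $u(t)>0$ and $\eta=0$, then $\eta'=1$ with probability $\dfrac{\eps}{1-\eps(u(t)-1)}$, and $\eta'=0$ otherwise.
\end{enumerate}
Starting from $(t,0)$, the chain arrives at the last site of the block with $\eta=0$ with probability
\begin{equation}\label{flag}
\prod_{u=1}^{u(t)}\frac{1-\eps u}{1-\eps(u-1)}=1-\eps\,u(t).
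\end{equation}

The chain started at $(0,0)$ is back at $(0,0)$ after $K$ steps. Hence the average $\mu$ of its distributions at the times $0,\dots,K-1$ is stationary. We discard the states of measure zero. The transition operator $T$ is a positive contraction of $L^1(\mu)$, and $T1=1$. By~\eqref{flag},
\begin{equation}\label{mass}
\mu\{(t,0)\}\ge\frac{1-\eps K}{K}\qquad\text{for every } t .
\end{equation}

Define
$$
f(t,\eta)=
\begin{cases}
b\,(1+\eta/\eps),&u(t)=0;\\
0,&u(t)>0.
\end{cases}
$$
Start the chain at $(t,0)$. By~\eqref{flag}, the expected value of $f$ at the end of the current block is $b(1+u(t))$, which is $b$ times the number of sites visited in this block. Every later block is entered with $\eta=0$, so it contributes $b$ times its length. Let $t<t_j$, $j<J$, and put
$$
n=t_j-t,\qquad n'=t_{j+1}-1-t .
$$
Then $S_nf(t,0)=bn$. Also $S_{n'}f(t,0)=bn$, because $f$ vanishes at the sites $t_j,\dots,t_{j+1}-2$. Thus $R_n(t,0)=b$, and $R_{n'}(t,0)\le a$ provided that
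\begin{equation}\label{cond}
0<t_j-t\le r\,(t_{j+1}-t_j-1).
\end{equation}
For different $j$, the ranges $[n,n']$ are disjoint. So $N(t,0)$ is at least the number of indices $j$ satisfying~\eqref{cond}.

If $x\in[0,1)$ lies in the shadow of $[y_j,y_{j+1}]$, then~\eqref{cond} holds with $t=\lfloor Kx\rfloor$ for all large $K$. By~\eqref{mass} and Fatou's lemma,
$$
\liminf_{K\to\infty}\mu(N\ge k)\ge\big|\{x\in[0,1]:\nu(x)\ge k\}\big| .
$$
It remains to choose a nearly optimal partition and a large $K$.
\end{proof}

\subsection{Optimal partitions}\label{s42}

Shadows are preserved by translations and dilations. We may therefore partition any segment and count the proportion of it that is covered $k$ times.

\begin{Prop}\label{Pcov}
For every $k\ge1$ we have $\gamma_k\ge\theta_k$.
\end{Prop}

\begin{proof}
\emph{The case $k\le r$.}
Divide $[0,1]$ into $J$ equal parts. An interior point of any of the first $J-k$ parts lies in the shadows of the next $k$ parts. Letting $J\to\infty$, we get $\gamma_k=1$.

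\smallskip
\emph{Passage from $k$ to $k+1$.}
The shadow of $[q,1]$ is $(0,q)$, because $r(1-q)=q$. We place a rescaled copy of an arbitrary partition in $[0,q]$ and add the part $[q,1]$. This shows that $\gamma_{k+1}\ge q\gamma_k$. Hence it is enough to prove that $\gamma_m\ge r/m$. If $r$ is an integer, this is the first case.

\smallskip
\emph{The case $k=m$, $m-1<r<m$.}
The total length of the shadows is $r$ times the length of the segment. So we need a partition in which almost every point is covered either $m$ times or not at all, and no shadow sticks out. We first construct an infinite one.

Let $\lambda>1$ solve the equation $\lambda^{-1}+\dots+\lambda^{-m}=r$; it exists because $r<m$. Put $d_i=\lambda^i$ for $i\le0$, and define $d_i$ for $i\ge1$ recursively, so that
\begin{equation}\label{rec}
r\,d_i=
\begin{cases}
d_{i-1}+\dots+d_{i-m},&i\le0;\\
d_{i-1}+\dots+d_{i-m+1},&i\ge1.
\end{cases}
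\end{equation}
If $m=1$, then $d_i=0$ for $i\ge1$, and the corresponding degenerate segments below are to be ignored. If $m\ge2$, then for $i\ge1$
$$
d_i\le\frac{m-1}{r}\max(d_{i-1},\dots,d_{i-m+1}),
$$
and so $d_i$ decays geometrically as $i\to+\infty$. In either case, $Y=\sum_{i\in\mathbb Z}d_i$ is finite.

Arrange adjacent segments $I_i$ of lengths $d_i$ in $[0,Y]$, from left to right in the order of their indices. By~\eqref{rec}, the shadow of $I_i$ consists, up to endpoints, of the $m$ preceding segments if $i\le0$, and of the $m-1$ preceding segments if $i\ge1$. Thus the interior of $I_j$ lies in the shadows of $I_{j+1},\dots,I_{j+m-1}$. It also lies in the shadow of $I_{j+m}$ if $j\le-m$, and it meets no other shadows.

The segments with $j>-m$ lack one shadow. They fill $[Y-Y',Y]$, where $Y'=\sum_{j>-m}d_j$. We append the segment
$$
I_*=[\,Y,\;Y+Y'/r\,],
$$
whose shadow is exactly $(Y-Y',Y)$. Now all shadows are contained in $[0,Y]$ and cover almost every point of it exactly $m$ times. Adding up their lengths, we get $r(Y+Y'/r)=mY$. So $[0,Y]$ makes up the proportion $r/m$ of the whole segment $[0,Y+Y'/r]$.

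To obtain a finite partition, we merge all $I_i$ with $i<-j_0$ into one segment, and all $I_i$ with $i>j_0$ into another. The interior of $I_j$ is still covered $m$ times if $-j_0\le j\le j_0-m$. Letting $j_0\to\infty$, we get $\gamma_m\ge r/m$.
\end{proof}

Propositions~\ref{Pchain} and~\ref{Pcov} give the lower estimate in Theorem~\ref{TB}. The proof of that theorem is now complete.

\subsection{Examples}

\paragraph{Example 4. The segment $[1,2]$.}
Here $r=m=1$ and $\theta_k=2^{1-k}$, which is twice Ivanov's bound. For $k=1$, the optimal partitions consist of many equal parts. They give Markov chains in which a downcrossing occurs with probability arbitrarily close to $1$. For a measure preserving map this probability is at most $1/2$.

\paragraph{Example 5. The segment $[1,3]$.}
Here $r=1/2$, $m=1$, and $\theta_k=\frac32\cdot3^{-k}$. The construction for $k=1$ has $\lambda=2$. After rescaling, it is the dyadic partition of $(0,1]$ into the segments $[2^{-i-1},2^{-i}]$, $i\ge0$. The shadow of each of them is the interior of its left neighbor. The shadows cover almost all of $(0,1/2)$, in agreement with $\theta_1=1/2$.

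\section{Conclusion}

For non-negative functions, the universal crossing bounds for positive contractions of $L^1$ agree with those for martingales on all non-decreasing convex functions of $N$. They differ on tail probabilities, by the explicit factor $\theta_k/q^k\in(1,e)$.

Several questions are not settled here. We have found the largest value of each tail probability separately, and have not described all laws that $N$ can have. For bounded ratios, we have shown that~\eqref{bdd} is sharp, but not that the tail bound derived from it is. The chains of Section~\ref{s4} are far from reversible, and we do not know whether~\eqref{ivanov} holds for self-adjoint Markov operators. Finally, positivity of $T$ is used in Lemma~\ref{Lpot}, and our method gives nothing for contractions that are not positive.

\end{document}
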